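\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,url,hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem*{rmk*}{Remark}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\RG}{\mathrm{R}\Gamma}
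\newcommand{\lic}[2]{{#1}^{\mathrm{li}}_{#2}}
\newcommand{\BS}{Brian\c{c}on--Skoda}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\br}{br}

\title{Uniform bounds for integral closure of modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove the \BS\ theorem and the uniform Artin--Rees theorem for submodules of free modules, with constants that do not depend on the rank. Over a regular domain or a pseudo-rational local ring of dimension $d\geq1$, the \BS\ constant is $d-1$, just as for ideals. Uniform constants exist over every quasi-excellent ring of finite dimension (assumed reduced for the \BS\ theorem). As an application, we construct nonzero test ideals for liftable integral closure over complete local domains of every positive dimension.
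\end{abstract}
\maketitle

\section*{Introduction}

The \BS\ theorem says that $\overline{J^{n+d-1}}\subseteq J^n$ for every ideal $J$ of a regular ring of dimension $d\geq 1$. In 1992, Huneke \cite{Hu} conjectured that a containment of this kind, together with a uniform form of the Artin--Rees lemma, holds in every reduced excellent ring of finite dimension. Both conjectures were recently proved by Ma, McDonald, R.G., and Schwede \cite{MMRS}.

For modules, much less has been known. A submodule $L$ of a free module $F$ of rank $r$ generates an ideal in the polynomial ring $\Sym(F)$, and the theorems on ideals apply there. However, that ring has dimension $d+r$, so the resulting constants depend on $r$. The dependence matters as soon as one wants a statement about all modules at once. For example, Epstein and Ulrich \cite{EU} asked what annihilates the liftable integral closure $\lic0M$ for every module $M$. They found the conductor in dimension one, and they showed under mild hypotheses that only $0$ does so in higher dimension.

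We show that the dependence on the rank can be removed altogether. Take all products in $\Sym(F)$. If $R$ is a regular domain of dimension $d\geq1$, then
\[
\overline{L^{n+d-1}}\subseteq L^nF^{d-1}
\]
for every submodule $L$ of every free module $F$. If $R$ is any reduced quasi-excellent ring of finite dimension and $N\subseteq M$ are finite $R$-modules, then a single integer $k$ satisfies
\[
\overline{L^{n+k}}\subseteq L^nF^k
\qquad\text{and}\qquad
L^{n+k}M\cap F^{n+k}N\subseteq L^nF^kN
\]
for all $F$, $L$, and $n$, the second containment being read in $\Sym(F)\otimes_RM$. Huneke's conjectures concern the case $F=R$.

More generally, our theorems apply to all ideals generated by linear forms in a polynomial ring over $R$, and they say that the number of variables is irrelevant. This is special to linear forms, as it fails already for quadrics over a field. It also gives a positive counterpart to the vanishing theorem of Epstein and Ulrich. Over a complete local domain of dimension $d\geq 1$, nonzero test elements do exist for $d$-fold \emph{tensor products} of liftably integral elements, and $d$ is the least number of factors for which this is so.

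The paper is organized as follows. In \S\ref{sec:history} we review earlier work and state the two main results that we borrow. In \S\ref{sec:basic} we study linear ideals over valuation rings and on blowups. In \S\ref{sec:sharp} we prove the sharp \BS\ theorem for modules (Theorem~\ref{thm:sharp}) and a refinement in terms of reductions (Theorem~\ref{thm:spread}). The uniform theorem for singular rings (Theorem~\ref{thm:main}) is proved in \S\ref{sec:uniform}. In \S\ref{sec:test} we define the higher test ideals, determine which of them vanish (Theorem~\ref{thm:test}), and compute the first nonzero one in the Cohen--Macaulay case (Theorem~\ref{thm:CM}). We end in \S\ref{sec:cons} with consequences for products of different ideals, for algebras, and for Buchsbaum--Rim functions.

\section{Some history of uniform bounds}\label{sec:history}

Throughout, $R$ is a commutative Noetherian ring, $F$ is a free $R$-module of any rank, and $S=\Sym_R(F)=\bigoplus_m F^m$. For an $R$-algebra $A$, we put $S_A=S\otimes_RA$. If $L\subseteq F$ is a submodule, then $\overline L$ consists of the elements of $F$ that are integral over the subalgebra $R[L]$ of $S$. Likewise, $\overline{L^n}$ is the integral closure of $L^n$ in the free module $F^n$.

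\begin{defn}[\cite{EU}]
Let $N\subseteq M$ be $R$-modules, and let $\pi$ be a surjection from a free module onto $M$. The \emph{liftable integral closure} of $N$ in $M$ is $\lic NM=\pi\bigl(\overline{\pi^{-1}(N)}\bigr)$.
\end{defn}

The theorem of Brian\c{c}on and Skoda \cite{BS} was extended to regular rings by Lipman and Sathaye \cite{LS}, and to pseudo-rational rings by Lipman and Teissier \cite{LT}. Huneke \cite{Hu} proved his uniform statements for large classes of rings, and \cite{MMRS} established them for quasi-excellent rings of finite dimension. For ideals in non-reduced rings, see \cite{CJ} and the work of Katz and Polstra cited in \cite{MMRS}.

Integral closure of modules goes back to Rees \cite{Re}. Hong, Ulrich, and Vasconcelos \cite{HUV} introduced a \BS\ number for modules in order to bound the length of normalization processes. Over a regular local ring, the classical theorem applied in $S$ bounds it by $\ell(L)-1$, where $\ell(L)$ is the analytic spread (see also \cite{Va}). For a proper submodule of finite colength in $R^r$, this bound is $d+r-2$. Over two-dimensional regular local rings, the rank-free containment $\overline{L^{n+1}}\subseteq L^nF$ follows from the theory of complete modules of Kodiyalam \cite{Kod} and Katz--Kodiyalam \cite{KK}. We know of no earlier rank-free result in higher dimension.

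From \cite{MMRS} we take three ideas: to replace a quotient by a power with a free complex, to test vanishing in derived global sections on a blowup, and to bring in Gabber's weak local uniformization. (The last of these also underlies the finiteness theorem of Aoki \cite{Ao}; see \cite{Di} for related recent work.) In \cite{MMRS} the exponent is the length of the free complex, and for modules this length is unbounded. We use instead the behavior of the transition maps between the complexes, so that the exponent is governed by the cohomological dimension of a blowup of $\Spec R$. The uniform theorems for ideals are not used in our proofs.

When $R$ is a domain, a \emph{blowup} will always mean the blowup of $\Spec R$ along a nonzero ideal.

\begin{defn}
For a proper $R$-scheme $Y$, let $\fb(Y)$ be the ideal of all $c\in R$ such that multiplication by $c$ on $R$ factors, in the derived category $D(R)$, through the natural map $R\to\RG(Y,\cO_Y)$. A domain $R$ is a \emph{birational derived splinter} if $\fb(Y)=R$ for every blowup $Y$.
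\end{defn}

\begin{thm}[{\cite[Theorem 1.2]{Bh18}, \cite[\S3]{MMRS}}]\label{thm:split}
Regular domains and pseudo-rational local rings are birational derived splinters.
\end{thm}

\begin{thm}[{Gabber \cite[Exp.~VII, Th\'eor\`eme 1.1 and Exp.~II, Th\'eor\`eme 3.2.1]{ILO}}]\label{thm:gabber}
Let $Y$ be an integral, quasi-excellent Noetherian scheme. There are an integral scheme $Y'$, a proper, surjective, generically finite map $Y'\to Y$, and a finite open cover $\{U_j\}$ of $Y'$, such that each $U_j\to Y$ factors through a regular scheme of finite type over $Y$.
\end{thm}

\section{Linear ideals - basic properties}\label{sec:basic}

\begin{defn}
An ideal $I$ of $S$ is \emph{linear} if $I=LS$ for a submodule $L\subseteq F$.
\end{defn}

For $m\geq n$, the degree $m$ part of $I^n$ is then $L^nF^{m-n}$. Each containment we prove concerns one element at a time, and the hypothesis on that element involves only finitely many variables and finitely many elements of $L$. So in proofs we may assume that $S=R[T_1,\dots,T_r]$ and that $L$ is generated by a finite list $\bx=x_1,\dots,x_g$ of linear forms.

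\begin{defn}
Let $A$ be an $R$-algebra that is a domain. The list $\bx$ is \emph{diagonal} over $A$ if, in $S_A$, we have $x_j=a_jT_j$ for $j\leq e$ and $x_j=0$ for $j>e$, where $a_1\mid a_2\mid\dots\mid a_e$ are nonzero elements of $A$. It is \emph{diagonalizable} over $A$ if it becomes diagonal after invertible $A$-linear changes of the $x_j$ and of the $T_j$.
\end{defn}

Suppose that $A$ is a local domain in which all ideals of minors of the coefficient matrix of $\bx$ are principal. Then $\bx$ is diagonalizable over $A$. Indeed, if the matrix is nonzero, one entry divides all the others. We factor it out and clear its row and column, and the remaining smaller matrix again has principal ideals of minors. In particular, every list is diagonalizable over a valuation ring.

\begin{lemma}\label{lem:val}
Let $N\subseteq M$ be $R$-modules and $z\in M$. Then $z\in\lic NM$ if and only if $z$ maps to zero in $(M/N)\otimes_RV$ for every homomorphism from $R$ to a valuation ring $V$.
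\end{lemma}

\begin{proof}
We may assume that $M$ is free. The condition is sufficient by the valuative criterion \cite[Proposition 1.4 and Corollary 1.5]{EU}. Conversely, an equation of integrality involves only finitely many elements of $N$, and it persists over $V$. Make those elements diagonal over $V$. Setting all variables but $T_j$ equal to zero shows that the $j$th coordinate of $z$ is integral over $a_jV$ (where $a_j=0$ for $j>e$). Hence it lies in $a_jV$.
\end{proof}

A power of a linear ideal is both an ideal of $S$ and an $R$-submodule of $S$. The two resulting closures agree.

\begin{lemma}\label{lem:compare}
If $I=LS$, then $\overline{I^n}=\lic{(I^n)}{S}$, the closure on the right being taken over $R$. In particular, the degree $n$ part of $\overline{I^n}$ is $\overline{L^n}$.
\end{lemma}

\begin{proof}
Any map from $S$ to a valuation ring $V$ factors through $S_V$. So $\lic{(I^n)}S\subseteq\overline{I^n}$ by Lemma~\ref{lem:val} and the valuative criterion for ideals.

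For the other inclusion, it suffices by Lemma~\ref{lem:val} to show that $I^nS_V$ is an integrally closed ideal whenever $V$ is a valuation ring over $R$. Let $v$ be the valuation. We may assume that $n\geq 1$ and that $\bx$ is diagonal. Let $z=\sum_u z_uT^u$ be integral over $I^nS_V$, and fix $u$ with $z_u\neq0$. By considering the order in $T_1,\dots,T_e$, we see that $u_1+\dots+u_e\geq n$. Let $m$ be least with $u_1+\dots+u_m\geq n$. Put $\gamma_j=v(a_m)-v(a_j)\geq 0$ for $j\leq m$, and $\gamma_j=0$ for $j>m$. The valuation
\[
w\Bigl(\sum_\alpha c_\alpha T^\alpha\Bigr)=\min_\alpha\Bigl(v(c_\alpha)+\sum_j\alpha_j\gamma_j\Bigr)
\]
is nonnegative on $S_V$, and $w(x_j)\geq v(a_m)$ for all $j$. Hence $w(z)\geq nv(a_m)$, which gives
\[
v(z_u)\geq\sum_{j<m}u_jv(a_j)+p\,v(a_m),\qquad\text{where } p=n-\sum_{j<m}u_j .
\]
Since $0<p\leq u_m$, the term $z_uT^u$ is a multiple of $x_1^{u_1}\cdots x_{m-1}^{u_{m-1}}x_m^{p}\in I^n$.
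\end{proof}

The features of valuation rings that we need are already present on a suitable blowup.

\begin{lemma}\label{lem:blowup}
Let $R$ be a domain and $\bx$ a list of linear forms generating $L\subseteq F=R^r$. Let $N$ be a submodule of a finite free module $G$. There is a blowup $Y$ such that, for every local ring $A$ of $Y$, the list $\bx$ is diagonalizable over $A$, and $\overline NA=NA$ in $G\otimes_RA$.

If $(R,\m)$ is local of positive dimension and $F/L$ and $G/N$ have finite length, then $Y$ may be chosen to be the blowup of an $\m$-primary ideal.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:val} applied to the fraction field, $N$ and $\overline N$ have the same rank $t$. Let $\fc\subseteq\fc'$ be the ideals of $t\times t$ minors of matrices whose columns generate $N$ and $\overline N$. Blow up the product of $\fc$, $\fc'$, and the nonzero ideals of minors of $\bx$. In the finite length case, include the factor $\m$ as well, so that the product is $\m$-primary. Each factor becomes principal in $A$, so $\bx$ is diagonalizable over $A$.

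Write $\fc A=b\fc'A$, and let $V$ be a valuation ring dominating $A$. By Lemma~\ref{lem:val} we have $\fc V=\fc'V$. So $b$ is a unit of $V$, hence of $A$. Thus a single $t\times t$ minor of the matrix of $N$ generates $\fc'A$. By Cramer's rule, the $t$ columns occurring in that minor generate $\overline NA$.
\end{proof}

We now replace the quotients $S/I^n$ by complexes of free $R$-modules.

\begin{defn}
Let $X=X_1,\dots,X_g$ be new variables, and let $\cK$ be the Koszul complex over $S[X]$ on $X_1-x_1,\dots,X_g-x_g$. For $n\geq0$, put
\[
C(n)=\cK/(X)^n\cK .
\]
The natural surjections $C(n+k)\to C(n)$ are the \emph{transition maps}.
\end{defn}

Each $C(n)$ is a bounded complex of free $R$-modules, and $H_0(C(n))=S/I^n$. The construction commutes with every base change $R\to A$. An invertible linear change of the $x_j$, accompanied by the same change of the $X_j$, gives an isomorphic system of complexes.

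The next result is the local input for everything that follows. It rests on the fact that a diagonal list behaves as a $d$-sequence. The first half of the proof is a case of the acyclicity theorem for approximation complexes of Herzog, Simis, and Vasconcelos \cite{HSV}, which we include for completeness.

\begin{prop}\label{pr:local}
If $\bx$ is diagonalizable over the domain $A$, then the transition map $H_i(C(n+1)\otimes_RA)\to H_i(C(n)\otimes_RA)$ is zero for all $i\geq1$ and $n\geq0$.
\end{prop}

\begin{proof}
We work over $A$, write $S$ for $S_A$, and assume that $\bx$ is diagonal. Let $\epsilon_1,\dots,\epsilon_g$ be the basis of $\cK_1$. The differential of $\cK$ is $\partial=\partial_X-\partial_x$, where $\partial_X$ and $\partial_x$ are the anticommuting Koszul differentials of $X$ and of $\bx$. Let $\cM$ be the complex with terms $\cM_i=H_i(\bx;S)[X]$ and with differential induced by $\partial_X$. We first show, by induction on $g$, that $H_i(\cM)=0$ for $i\geq1$. The case $g=0$ is clear.

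Let $\bx'=x_1,\dots,x_{g-1}$ and $I'=(\bx')$. We claim that
\begin{enumerate}
\item[(a)] $x_g$ annihilates $H_i(\bx';S)$ for $i\geq1$, and
\item[(b)] $W=(0:_{S/I'}x_g)$ maps injectively to $S/I$.
\end{enumerate}
Both are trivial if $x_g=0$, so suppose that $x_g=a_gT_g\neq0$. Use the multigrading in which $\epsilon_j$ has the degree of $T_j$. In multidegree $u$, the Koszul complex of $\bx'$ is the Koszul complex over $A$ on those $a_j$ with $j<g$ and $u_j>0$. Each of these divides $a_g$, and if there are none, then there is no homology in positive degrees. This proves (a).

For (b), write $S/I'=P\oplus P'$, where $P$ is spanned by the monomials involving one of $T_1,\dots,T_{g-1}$, and $P'=A[T_g,\dots,T_r]$. The element $x_g$ kills $P$ and acts injectively on $P'$. So $W=P$ and $I/I'\subseteq P'$, which proves (b).

Let $\cN$ be the analogue of $\cM$ for $\bx'$, with the extra variable $X_g$ adjoined. It is acyclic by induction. Put $\cA=(0:_\cN x_g)$ and $\cB=\cN/x_g\cN$. By (a), both agree with $\cN$ in positive degrees. By (b), the natural map $\iota\colon\cA\to\cB$ is injective. It follows that $\cA$ and $\cB$ are acyclic and that $H_0(\iota)$ is injective. The long exact sequence of Koszul homology gives exact sequences
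\[
0\to\cB_i\to\cM_i\to\cA_{i-1}\to0,
\]
which are compatible with the differentials up to sign. So $H_i(\cM)=0$ for $i\geq2$, and $H_1(\cM)$ is the kernel of the connecting map $H_0(\cA)\to H_0(\cB)$.

To compute that map, let $w\in S[X]$ represent an element of $\cA_0=W[X]$, and write $x_gw=\sum_{j<g}x_jv_j$. If $w$ is homogeneous of degree $s$ in $X_g$, we may choose the $v_j$ to be so as well. Then $w$ lifts to the $\partial_x$-cycle $w\epsilon_g-\sum_{j<g}v_j\epsilon_j$, so the connecting map sends it to $X_gw-\sum_{j<g}X_jv_j$. Both $H_0(\cA)$ and $H_0(\cB)$ are polynomial extensions in $X_g$, and we have shown that the connecting map is $X_gH_0(\iota)$ plus a map preserving the degree in $X_g$. Comparing leading terms shows that it is injective. Thus $\cM$ is acyclic.

Now let $z=z_j+\dots+z_n$ be a cycle in $C(n+1)_i$ with $i\geq1$, where $z_p$ has degree $p$ in $X$. If $j<n$, then $\partial_xz_j=0$ and $\partial_Xz_j=\partial_xz_{j+1}$. So $z_j$ defines a cycle of $\cM$. By acyclicity, $z_j=\partial_Xw-\partial_xw'$, where $w$ and $w'$ have degrees $j-1$ and $j$ in $X$, and $\partial_xw=0$. The cycle $z-\partial(w+w')$ then has no terms of degree at most $j$. Repeating this step, we find that $z$ is homologous to a cycle concentrated in degree $n$. Such a cycle maps to zero in $C(n)$.
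\end{proof}

\section{The \BS\ theorem for modules}\label{sec:sharp}

For a separated Noetherian $R$-scheme $Y$, put
\[
\HH_i(Y,n)=H^{-i}(Y,C(n)\otimes_R\cO_Y)=H_i\bigl(C(n)\otimes_R\RG(Y,\cO_Y)\bigr).
\]
The second equality is seen from a \v Cech complex. When $Y$ is proper, tensoring a factorization $R\to\RG(Y,\cO_Y)\to R$ with $C(n)$ shows that
\begin{equation}\label{eq:kill}
\fb(Y)\ \text{ annihilates the kernel of }\ H_i(C(n))\to\HH_i(Y,n).
\end{equation}

We say that a class in $\HH_i(Y,n)$ is \emph{locally zero} if it maps to zero in $H_i(C(n)\otimes_R\cO_{Y,y})$ for every $y\in Y$. The following lemma passes from local to global vanishing. It is a variant of the familiar principle that a long composite of maps which vanish on homology is zero; compare \cite[Lemma 3.2]{Bh12}.

\begin{lemma}\label{lem:ghost}
Let $Y_s\to\dots\to Y_0$ be maps of separated Noetherian $R$-schemes, where $s\geq0$, and let $n_0\geq\dots\geq n_s$. Assume the following.
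\begin{enumerate}
\item For $1\leq j\leq s$, for every $y\in Y_j$ with image $y'\in Y_{j-1}$, and for every $q\geq1$, the map
$H_q(C(n_{j-1})\otimes\cO_{Y_{j-1},y'})\to H_q(C(n_j)\otimes\cO_{Y_j,y})$ is zero.
\item Quasi-coherent sheaves on $Y_s$ have no cohomology in degrees above $s$.
\end{enumerate}
Then for $i\geq0$, every locally zero class in $\HH_i(Y_0,n_0)$ maps to zero in $\HH_i(Y_s,n_s)$.
\end{lemma}

\begin{proof}
Let $\cH_q^j$ be the $q$th homology sheaf of $C(n_j)\otimes\cO_{Y_j}$. Let $G^j_q$ be the hypercohomology $H^{-i}$ of the canonical truncation of this complex that retains the homology in degrees $\geq q$. There are exact sequences
\[
G^j_{q+1}\to G^j_q\to H^{q-i}(Y_j,\cH^j_q),
\]
compatible with the maps from $j-1$ to $j$, and $G^j_i=\HH_i(Y_j,n_j)$. A locally zero class therefore comes from $G^0_{i+1}$.

By (1), the map from the inverse image of $\cH^{j-1}_q$ to $\cH^j_q$ is zero for $q\geq1$. So the image of $G^{j-1}_q$ in $G^j_q$ lies in the image of $G^j_{q+1}$. After $s$ steps, our class comes from $G^s_{i+s+1}$. This group has a finite filtration by subquotients of the groups $H^{q-i}(Y_s,\cH^s_q)$ with $q-i>s$, and these vanish by (2).
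\end{proof}

\begin{prop}\label{pr:blowup}
Let $R$ be a domain of dimension at most $d$, where $d\geq1$. Let $Y$ be a blowup over all of whose local rings $\bx$ is diagonalizable, and let $n\geq0$.
\begin{enumerate}
\item For $i\geq1$, the ideal $\fb(Y)$ annihilates the image of $H_i(C(n+d))\to H_i(C(n))$.
\item If $z\in S$ lies in $I^{n+d-1}S_A$ for every local ring $A$ of $Y$, then $\fb(Y)z\subseteq I^n$.
\end{enumerate}
\end{prop}

\begin{proof}
Analytic spreads in the local rings of $R$ are at most $d$, so the fibers of $Y\to\Spec R$ have dimension at most $d-1$. By the theorem on formal functions, coherent sheaves on $Y$ have no cohomology above degree $d-1$. The same then holds for quasi-coherent sheaves. By Proposition~\ref{pr:local}, Lemma~\ref{lem:ghost} applies with $s=d-1$, with every $Y_j=Y$, and with $n_j=n+d-1-j$. So locally zero classes in $\HH_i(Y,n+d-1)$ vanish in $\HH_i(Y,n)$.

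In (1), any class in $H_i(C(n+d))$ becomes locally zero in $\HH_i(Y,n+d-1)$, again by Proposition~\ref{pr:local}. In (2), the class of $z$ in $\HH_0(Y,n+d-1)$ is locally zero by hypothesis. Both statements now follow from \eqref{eq:kill}.
\end{proof}

\begin{thm}\label{thm:sharp}
Let $R$ be a birational derived splinter of dimension at most $d$, where $d\geq1$; for instance, $R$ may be a regular domain or a pseudo-rational local ring. Then for every free module $F$, every submodule $L\subseteq F$, and every $n\geq0$, the ideal $I=LS$ satisfies
\[
\overline{I^{n+d-1}}\subseteq I^n.
\]
In particular, $\overline{L^{n+d-1}}\subseteq L^nF^{d-1}$.

Moreover, for every list $\bx$ and every $i\geq1$, the transition map $H_i(C(n+d))\to H_i(C(n))$ is zero.
\end{thm}

\begin{proof}
Let $z\in\overline{I^{n+d-1}}$. By Lemma~\ref{lem:compare}, we may assume that $z$ is homogeneous of some degree $m$, and then $z$ is integral over the submodule $N=I^{n+d-1}\cap F^m$ of $F^m$. Choose $Y$ by Lemma~\ref{lem:blowup}. Since $\fb(Y)=R$, Proposition~\ref{pr:blowup} gives all the assertions.
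\end{proof}

The constant $d-1$ is optimal even for $F=R$, as the proof of Theorem~\ref{thm:test} will show. For ideals, one may replace $d$ by the number of generators of a reduction \cite[Corollary A]{MMRS}. For modules, the right quantity is the excess of that number over the rank.

\begin{thm}\label{thm:spread}
Let $R$ be a birational derived splinter. Suppose that $L\subseteq F$ has rank $e$ and has a reduction generated by $e+h$ elements. Then for all $n\geq0$,
\[
\overline{L^{n+h}}\subseteq L^nF^h .
\]
\end{thm}

\begin{proof}
By Lemma~\ref{lem:val}, passing to the reduction changes neither the rank nor the left side. So let $L$ be generated by $x_1,\dots,x_g$ with $g=e+h$. Put $m=n+h$, and let $z\in\overline{L^m}$. Choose $Y$ by Lemma~\ref{lem:blowup}, with $N=L^m$.

Let $\cZ$ and $\cE$ be the kernel and the image of $\bx\colon\cO_Y^g\to F\otimes\cO_Y$. The local diagonal form shows that $\cZ$ is a subbundle of rank $h$, that $\cE$ is locally free, and that $\Sym^m\cE$ maps isomorphically onto the subsheaf $L^m\cO_Y$ of $F^m\otimes\cO_Y$. Hence $L^m\cO_Y$ is resolved by the Koszul complex $\cD$ with terms
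\[
\cD_j={\textstyle\bigwedge^j}\cZ\otimes\Sym^{m-j}(\cO_Y^g),\qquad 0\leq j\leq h.
\]
Identify $\Sym(\cO_Y^g)$ with $\cO_Y[X]$. Since $\partial_x$ vanishes on $\bigwedge\cZ$, the complex $\cD$ is a subcomplex of $\cK\otimes\cO_Y$. Since $m-j\geq n$, it maps to zero in $C(n)\otimes\cO_Y$.

The augmentation $\cK\otimes\cO_Y\to S\otimes\cO_Y$ given by $X_j\mapsto x_j$ is a quasi-isomorphism, and it restricts to the quasi-isomorphism $\cD\to L^m\cO_Y$. As $z$ is a global section of $L^m\cO_Y$, the class of $z\in\cK_0$ in $H^0(Y,\cK\otimes\cO_Y)$ comes from $H^0(Y,\cD)$. It therefore vanishes in $\HH_0(Y,n)$. By \eqref{eq:kill}, $z\in I^n\cap F^m=L^nF^h$.
\end{proof}

If $R$ is local with infinite residue field, we may take $h=\ell(L)-e$. This should be compared with the bound $\ell(L)-1$ recalled in \S\ref{sec:history}.

\section{Uniform bounds over singular rings}\label{sec:uniform}

We now transfer Theorem~\ref{thm:sharp} from regular rings to singular ones. The point is that a single finite tower of alterations serves all lists $\bx$ at once.

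\begin{prop}\label{pr:c}
Let $R$ be a quasi-excellent domain of finite dimension. There are an element $0\neq c\in R$ and an integer $k$ such that, for every list $\bx$ of linear forms in any number of variables and every $n\geq0$,
\begin{enumerate}
\item $c$ annihilates the image of $H_i(C(n+k))\to H_i(C(n))$ for all $i\geq1$, and
\item $c\,\overline{I^{n+k}}\subseteq I^n$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $d=\dim R$. Apply Theorem~\ref{thm:gabber} repeatedly to obtain
\[
Y_{d+1}\to\dots\to Y_1\to Y_0=\Spec R .
\]
Each $Y_j$ is integral, and it is proper, surjective, and generically finite over $R$. So it has dimension at most $d$. Only finitely many regular schemes occur in the construction, and all have finite type over $R$. Let $b\geq1$ be a bound for their dimensions, and put $k=(d+1)b$.

The complex $G=\RG(Y_{d+1},\cO_{Y_{d+1}})$ has bounded, finitely generated cohomology, so $\Hom_{D(R)}(G,R)$ commutes with localization. Over the fraction field of $R$, the map $R\to G$ becomes a field extension, and hence it splits. Clearing denominators gives $0\neq c\in\fb(Y_{d+1})$. Neither $c$ nor $k$ depends on $\bx$.

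Let $y\in Y_j$ have image $y'\in Y_{j-1}$. The map $\cO_{Y_{j-1},y'}\to\cO_{Y_j,y}$ factors through a regular local ring $B$ of dimension at most $b$. By Theorem~\ref{thm:sharp} applied to $B$, the map
\begin{equation}\label{eq:step}
H_q(C(m+b)\otimes\cO_{Y_{j-1},y'})\to H_q(C(m)\otimes\cO_{Y_j,y})
\end{equation}
is zero for all $q\geq1$ and $m\geq0$. Sheaves on $Y_{d+1}$ have no cohomology above degree $d$. So Lemma~\ref{lem:ghost}, applied to $Y_{d+1}\to\dots\to Y_1$, shows that every locally zero class in $\HH_i(Y_1,n+db)$ vanishes in $\HH_i(Y_{d+1},n)$.

For $i\geq1$, any class in $H_i(C(n+k))$ becomes locally zero in $\HH_i(Y_1,n+db)$, by \eqref{eq:step} with $j=1$. If $z\in\overline{I^{n+k}}$, then $z\in I^{n+db}S_B$ for each $B$ as above, by Theorem~\ref{thm:sharp}. So the class of $z$ is locally zero in $\HH_0(Y_1,n+db)$. Both statements now follow from \eqref{eq:kill}.
\end{proof}

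Next we remove the element $c$.

\begin{prop}\label{pr:bound}
Let $R$ be a quasi-excellent ring of finite dimension and $Q$ a finite $R$-module. There is an integer $k$ such that
\[
H_i(C(n+k)\otimes_RQ)\to H_i(C(n)\otimes_RQ)
\]
is zero for all lists $\bx$ in any number of variables, all $i\geq1$, and all $n\geq0$.
\end{prop}

\begin{proof}
Call such a $k$ a \emph{bound} for $Q$. If $0\to Q'\to Q\to Q''\to0$ is exact and $k'$, $k''$ are bounds for $Q'$, $Q''$, then the long exact homology sequences show that $k'+k''$ is a bound for $Q$. By prime filtration, it suffices to treat the modules $R/\p$.

Suppose that $\p$ is maximal among the primes for which $R/\p$ has no bound. We may replace $R$ by $R/\p$, so that $R$ is a domain and every finite torsion module has a bound. Take $c$ and $k$ from Proposition~\ref{pr:c}, and let $k'$ be a bound for $R/cR$. For $i\geq1$, the image in $H_i(C(n+k'))$ of a class in $H_i(C(n+k'+k))$ is killed by $c$. It therefore lies in the image of the connecting map
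\[
H_{i+1}(C(n+k')\otimes_RR/cR)\to H_i(C(n+k')).
\]
Connecting maps commute with transition maps, so the class vanishes in $H_i(C(n))$. Thus $k+k'$ is a bound for $R$, a contradiction.
\end{proof}

We can now prove the main theorem.

\begin{thm}\label{thm:main}
Let $R$ be a Noetherian ring that is either local or quasi-excellent of finite dimension, and let $N\subseteq M$ be finite $R$-modules. There is an integer $k$ such that the following hold for every free module $F$, every submodule $L\subseteq F$, and every $n\geq0$, where $S=\Sym(F)$ and $I=LS$.
\begin{enumerate}
\item\label{it:AR} \emph{(Uniform Artin--Rees)} $I^{n+k}(S\otimes_RM)\cap(S\otimes_RN)\subseteq I^n(S\otimes_RN)$.
\item\label{it:BS} \emph{(Uniform \BS)} If $R$ is reduced and quasi-excellent, or local with reduced completion, then $\overline{I^{n+k}}\subseteq I^n$. In particular, $\overline{L^{n+k}}\subseteq L^nF^k$.
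\item\label{it:nonred} \emph{(Powers of the closure)} Whether or not $R$ is reduced, $(\overline L)^{n+k}\subseteq L^nF^k$.
\end{enumerate}
\end{thm}

\begin{proof}
Each statement remains true when $k$ is increased, so we may treat them separately. The local case follows from the case of the completion by faithful flatness. So assume that $R$ is quasi-excellent of finite dimension.

(\ref{it:AR}): Let $k$ be a bound for $M/N$, as in Proposition~\ref{pr:bound}. For every $m$ there is an exact sequence
\[
H_1(C(m)\otimes M/N)\to\frac{S\otimes N}{I^m(S\otimes N)}\to\frac{S\otimes M}{I^m(S\otimes M)},
\]
and these sequences are compatible with the transition maps. An element of the left side of (\ref{it:AR}) gives, for $m=n+k$, a class in the middle term that comes from $H_1$. Its image for $m=n$ is therefore zero.

(\ref{it:BS}): First let $R$ be a domain. Take $c$ and $k_1$ from Proposition~\ref{pr:c}, and let $k_2$ be as in (\ref{it:AR}) for $cR\subseteq R$. Then
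\[
c\,\overline{I^{n+k_1+k_2}}\subseteq I^{n+k_2}\cap cS\subseteq cI^n,
\]
and we may cancel $c$. If $R$ is only reduced, embed it in $R'=\prod_\p R/\p$, where $\p$ runs over the minimal primes. Let $k_3$ be a constant that works for every $R/\p$, and let $k_4$ be as in (\ref{it:AR}) for $R\subseteq R'$. Then
\[
\overline{I^{n+k_3+k_4}}\subseteq I^{n+k_4}S_{R'}\cap S\subseteq I^n .
\]
The statement about $\overline{L^{n+k}}$ follows from Lemma~\ref{lem:compare}.

(\ref{it:nonred}): Let $\n$ be the nilradical of $R$, with $\n^t=0$. Let $k_1$ be as in (\ref{it:BS}) for $R/\n$, and let $k_2$ be as in (\ref{it:AR}) for all of the inclusions $\n^j\subseteq R$. The ideal $J=\overline LS$ is linear and contains $I$, and $J^{m+k_1}\subseteq I^m+\n S$ for all $m$. Hence
\[
J^{m+k_1+k_2}\cap\n^jS\subseteq\n^jJ^{m+k_1}\subseteq I^m+\n^{j+1}S .
\]
Both $I^m$ and the left side lie in $J^m$, so the left side lies in $I^m+(J^m\cap\n^{j+1}S)$. Using this for $j=0,\dots,t-1$ in turn gives $J^{n+t(k_1+k_2)}\subseteq I^n$. Now take the part of degree $n+t(k_1+k_2)$.
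\end{proof}

The hypothesis that $I$ is linear cannot be dropped from either of the first two statements.

\begin{example}
Let $K$ be a field. For $R=K$ and $I=(T_1^2,\dots,T_{2n}^2)$, the monomial $T_1\cdots T_{2n}$ lies in $\overline{I^n}$ but not in $I$.

For $R=K[t]$, put $u=T_1\cdots T_n$ and $I=(u-t,T_1^n,\dots,T_n^n)$, and write $u^n-(u-t)^n=tf$. Then $tf\in I^n\cap tS$. However, $f\equiv u^{n-1}\not\equiv0$ modulo $I$, so $tf\notin tI$.
\end{example}

\begin{rmk*}
Let $L\subseteq M$ be any modules over a ring as in Theorem~\ref{thm:main}. Lifting to a free module and applying (\ref{it:nonred}) gives $(\lic LM)^{n+k}\subseteq L^nM^k$ in $\Sym(M)$. The analogous statement for integral closure in the sense of Rees is false. In $K[x,y]$, the module $M=(x^s,y^s,x^{s-1}y)$ is integral over $L=(x^s,y^s)$ in that sense, but $(x^{s-1}y)^{s-1}\notin LM^{s-2}$ for every $s\geq 2$.
\end{rmk*}

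\section{Higher `test ideals' for liftable integral closure}\label{sec:test}

\begin{defn}
For $s\geq1$, let $\tau^{(s)}$ be the ideal of all $c\in R$ such that
\[
c\,(z_1\otimes\dots\otimes z_s)=0\quad\text{in } M_1\otimes_R\dots\otimes_RM_s
\]
for all $R$-modules $M_j$ and all $z_j\in\lic0{M_j}$.
\end{defn}

These ideals increase with $s$. By \cite[Lemma 2.3]{EU}, it is enough to test finitely generated modules. If $(R,\m)$ is local, it is even enough to test modules of finite length: replace $M_j$ by $M_j/\m^tM_j$ and use the Krull intersection theorem. In particular, $\tau^{(1)}$ is then the ideal $\tau_{\mathcal M}$ of \cite{EU}.

These ideals are related to linear ideals as follows. Write $M_j=F_j/L_j$ with $F_j$ free, put $F=\bigoplus F_j$ and $L=\bigoplus L_j$, and lift $z_j$ to $\tilde z_j\in\overline{L_j}\subseteq\overline L$. The tensor product of the $M_j$ is the multilinear summand of $S/I=\Sym(\bigoplus M_j)$. Hence
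\begin{equation}\label{eq:tensor}
c\,(z_1\otimes\dots\otimes z_s)=0\iff c\,\tilde z_1\cdots\tilde z_s\in I .
\end{equation}
Taking $n=1$ in Theorems~\ref{thm:main}(\ref{it:nonred}) and~\ref{thm:sharp}, we obtain the following.

\begin{cor}\label{cor:tensor}
If $R$ is local, or quasi-excellent of finite dimension, then $\tau^{(s)}=R$ for all large $s$. If $R$ is a birational derived splinter of dimension $d\geq1$, then $\tau^{(d)}=R$.
\end{cor}

The dimension marks the exact point at which test elements first appear.

\begin{thm}\label{thm:test}
Let $(R,\m)$ be a complete local domain of dimension $d\geq1$. Then $\tau^{(s)}\neq0$ if and only if $s\geq d$. Moreover, $\bigcap_Y\fb(Y)\subseteq\tau^{(d)}$, where $Y$ runs over the blowups of $\m$-primary ideals.
\end{thm}

\begin{proof}
The ring $R$ is finite over a complete regular local subring $A$ such that the extension of fraction fields is separable. This is Cohen's structure theorem when the fraction field has characteristic zero. In characteristic $p$ it is the Cohen--Gabber theorem \cite[Exp.~VI, Th\'eor\`eme 2.1.1]{ILO}.

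We first show that $\tau^{(d-1)}=0$ when $d\geq2$. Let $y_1,\dots,y_d$ be a regular system of parameters of $A$. For $t\geq1$, the element $u=(y_1\cdots y_d)^t$ is integral over the ideal $J=(y_1^{dt},\dots,y_d^{dt})$ of $A$. Let $c\in\tau^{(d-1)}$. Taking every $M_j=R/JR$ gives $cu^{d-1}\in JR$. So for every $A$-linear map $\phi\colon R\to A$, we have
\[
\phi(c)\in(J:_Au^{d-1})=(y_1^t,\dots,y_d^t).
\]
As $t$ is arbitrary, $\phi(c)=0$. Since $R$ embeds in a free $A$-module, $c=0$.

Next we prove the stated inclusion. Let $M_1,\dots,M_d$ have finite length, and use the notation of \eqref{eq:tensor} with $F$ of finite rank. Lemma~\ref{lem:blowup}, applied with $N=L$, gives a blowup $Y$ of an $\m$-primary ideal on which $\bx$ is locally diagonalizable and $\tilde z_1\cdots\tilde z_d$ lies locally in $I^d$. By Proposition~\ref{pr:blowup}(2), $\fb(Y)\tilde z_1\cdots\tilde z_d\subseteq I$, as required.

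It remains to find a nonzero element lying in every $\fb(Y)$. Let $D=\RHom_A(R,A)$, and let $\theta\colon R\to D$ be the map defined by the field trace, which is an element of $H^0(D)=\Hom_A(R,A)$. By separability, $\theta$ becomes an isomorphism over the fraction field of $R$. As $D$ has bounded, finitely generated cohomology, there is a map $D\to R$ whose composite with $\theta$ is multiplication by some $c\neq0$. So it suffices to show that $\theta$ factors through $R\to\RG(Y,\cO_Y)$ for every blowup $Y$.

By the flattening theorem \cite[I, Th\'eor\`eme 5.2.2]{RG}, there is a blowup $Z$ of $\Spec A$ such that the strict transform $Y'$ of $Y$ is flat over $Z$. Being also proper and generically finite, $Y'\to Z$ is finite and flat, so it has a trace map. Combining this trace with the splitting for $A$ in Theorem~\ref{thm:split}, we get maps
\[
R\to\RG(Y,\cO_Y)\to\RG(Y',\cO_{Y'})\to\RG(Z,\cO_Z)\to A
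\]
in $D(A)$. The composite agrees with the field trace over the fraction field of $A$, and hence it equals the field trace. By adjunction, $\RG(Y,\cO_Y)\to A$ corresponds to a map $\RG(Y,\cO_Y)\to D$ in $D(R)$, and $\theta$ factors through this map.
\end{proof}

For Cohen--Macaulay rings we can compute the first nonzero test ideal. The proof combines the \v Cech description of Lipman and Teissier \cite{LT} with a duality argument of Kov\'acs \cite{Kov}. For related results on ideals in isolated singularities, see \cite{HV}.

\begin{thm}\label{thm:CM}
Let $(R,\m)$ be a complete Cohen--Macaulay local domain of dimension $d\geq1$, with canonical module $\omega_R$. Then
\[
\tau^{(d)}=\bigcap_J\bigl(J:(\overline J)^d\bigr)=\bigcap_Y\ann\bigl(\omega_R/\Gamma(Y,\omega_Y)\bigr),
\]
where $J$ runs over the ideals generated by systems of parameters and $Y$ runs over the blowups of $\m$-primary ideals.
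\end{thm}

\begin{proof}
Taking every $M_j=R/J$ shows that $\tau^{(d)}$ lies in the first intersection.

Let $Y$ be the blowup of an $\m$-primary ideal $\fa$, let $E$ be its closed fiber, and let $U=Y\setminus E=\Spec R\setminus\{\m\}$. Replacing $\fa$ by a power, we may assume that it has a reduction $(y_1,\dots,y_d)$ \cite[Proposition 8.3.8]{HS}. Then $Y$ is covered by the $d$ corresponding affine charts, and we have an exact sequence
\[
H^{d-1}(Y,\cO_Y)\to H^{d-1}(U,\cO_U)\to H^d_E(Y,\cO_Y)\to0 .
\]
The second map factors through the surjection $H^{d-1}(U,\cO_U)\to H^d_\m(R)$. So $H^d_\m(R)\to H^d_E(Y,\cO_Y)$ is surjective, and its kernel $Q$ consists of the \v Cech classes
\[
\bigl[z/(y_1\cdots y_d)^t\bigr],\qquad t\geq1,\quad z\in\fa^{dt}.
\]
By duality, the Matlis dual of this surjection is the inclusion $\Gamma(Y,\omega_Y)\subseteq\omega_R$. Hence $\ann Q=\ann(\omega_R/\Gamma(Y,\omega_Y))$. For $J=(y_1^t,\dots,y_d^t)$ we have $\fa^{dt}\subseteq(\overline J)^d$. So the first intersection annihilates $Q$, and it is therefore contained in the second.

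Finally, suppose that $c\,\omega_R\subseteq\Gamma(Y,\omega_Y)$. Put $G=\RG(Y,\cO_Y)$ and $G^\dagger=\RHom_R(G,\omega_R)$. By local duality, $H^j(G^\dagger)$ is the Matlis dual of $H_E^{d-j}(Y,\cO_Y)$. It vanishes for $j<0$ and equals $\Gamma(Y,\omega_Y)$ for $j=0$. So multiplication by $c$ factors as
\[
\omega_R\to H^0(G^\dagger)\to G^\dagger\to\omega_R ,
\]
where the last map is dual to $R\to G$. Since $R$ is Cohen--Macaulay, $\RHom_R(-,\omega_R)$ is a duality, and applying it gives $c\in\fb(Y)$. By Theorem~\ref{thm:test}, the second intersection lies in $\tau^{(d)}$.
\end{proof}

\begin{rmk*}
The proof shows that these ideals also equal $\bigcap_Y\fb(Y)$. When $d=1$, the normalization is the largest $Y$, and we obtain the conductor, in agreement with \cite[Theorem 4.4]{EU}. When $R$ is a normal Gorenstein isolated singularity containing $\mathbb Q$, the last intersection in the theorem is attained on a resolution of singularities, so $\tau^{(d)}$ is the multiplier ideal of $R$.
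\end{rmk*}

\section{Some consequences}\label{sec:cons}

Independence of the rank says something about ideals as well, since a direct sum of ideals is a submodule of a free module. Given ideals $J_1,\dots,J_m$ of $R$, put
\[
\sigma_n=\sum_{j_1<\dots<j_n}J_{j_1}\cdots J_{j_n}\qquad(0\leq n\leq m).
\]
When every $J_j$ equals $J$, this is $J^n$.

\begin{thm}
Let $R$ be a quasi-excellent ring of finite dimension, and let $N\subseteq M$ be finite $R$-modules. There is an integer $k$ such that, for all $m$, all ideals $J_1,\dots,J_m$, and all $0\leq n\leq m-k$,
\[
\sigma_{n+k}M\cap N\subseteq\sigma_nN,
\qquad\text{and, if $R$ is reduced,}\qquad
\overline{\sigma_{n+k}}\subseteq\sigma_n .
\]
If $R$ is a birational derived splinter of dimension $d\geq1$, the second containment holds with $k=d-1$.
\end{thm}

\begin{proof}
Let $I=(J_1T_1,\dots,J_mT_m)\subseteq R[T_1,\dots,T_m]$. The part of $I^n$ of multidegree $(1,\dots,1)$ is $\sigma_nT_1\cdots T_m$. In particular, $z\in\overline{\sigma_{n+k}}$ implies that $zT_1\cdots T_m\in\overline{I^{n+k}}$. Now apply Theorems~\ref{thm:main} and~\ref{thm:sharp} in this multidegree.
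\end{proof}

For earlier \BS\ theorems involving several ideals, see Swanson \cite{Sw}.

Epstein and Ulrich \cite[Proposition 5.1]{EU} discovered that a nonzero module can equal the liftable integral closure of its zero submodule. Their example is the injective hull of the residue field. All such modules turn out to be tensor nilpotent, with a common index.

\begin{cor}
Let $R$ be local, or quasi-excellent of finite dimension. There is an integer $s$ such that
\begin{enumerate}
\item $M^{\otimes s}=0$ for every $R$-module $M$ with $\lic0M=M$, and
\item $(\lic0B)^s=0$ for every $R$-algebra $B$.
\end{enumerate}
If $R$ is a regular domain of dimension $d\geq1$, one may take $s=d$.
\end{cor}

\begin{proof}
Choose $s$ with $\tau^{(s)}=R$, by Corollary~\ref{cor:tensor}. Then (1) is immediate, and (2) follows by applying the multiplication map $B^{\otimes s}\to B$.
\end{proof}

We close with the problem for which \BS\ numbers of modules were introduced in \cite{HUV}, namely to measure the distance from the Rees algebra of $L$ to its normalization. Write $\lambda$ for length and $\br(L)$ for the Buchsbaum--Rim multiplicity of $F/L$.

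\begin{thm}
Let $R$ be a pseudo-rational local ring of dimension $d\geq2$ with infinite residue field, and let $L\subsetneq F=R^r$ have finite colength. Then for all $n\geq1$,
\[
\lambda\bigl(\overline{L^n}/L^n\bigr)\leq(d-1)\,\br(L)\binom{n+d+r-3}{d+r-2}.
\]
\end{thm}

\begin{proof}
Passing to a reduction leaves $\br(L)$ and $\overline{L^n}$ unchanged. So by \cite{Re} we may assume that $L$ is generated by $g=d+r-1$ elements. Since $R$ is Cohen--Macaulay, the generalized Koszul complexes of the resulting $r\times g$ matrix resolve $\Sym^j(F/L)$ for $1\leq j\leq d$ \cite[Theorem A2.10]{Ei}. By Kirby's theorem \cite{Ki}, each of these complexes has Euler characteristic $\br(L)$. Thus $\lambda(\Sym^j(F/L))=\br(L)$ for $1\leq j\leq d$.

Let $h=\min\{n,d-1\}$. By Theorem~\ref{thm:sharp}, $\overline{L^n}\subseteq L^{n-h}F^h$. For $1\leq j\leq h$ there is a surjection
\[
\Sym^{n-j}(R^g)\otimes_R\Sym^j(F/L)\to L^{n-j}F^j/L^{n-j+1}F^{j-1}.
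\]
The free module $\Sym^{n-j}(R^g)$ has rank at most $\binom{n+g-2}{g-1}$. Summing lengths over $j$ gives the result.
\end{proof}

\end{document}
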